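\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\Large\bf Ergodicity of nonlinear branching processes\\[4pt]
with immigration: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

The ergodicity and strong ergodicity criteria of P.-S.~Li for nonlinear
branching processes with immigration are derived from one test function, the
mean extinction time of the process \emph{without} immigration. The argument
needs fewer hypotheses than the original one and gives necessary and sufficient
conditions beyond power rates. Short proofs of Li's results on construction,
regularity and recurrence are also given.

\section{Introduction}

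In a nonlinear branching process the total rate of reproduction is an arbitrary
function of the population size. Li \cite{Li} added a Poisson stream of
immigrants to this model and studied its long-time behaviour. The principal
results of that paper are the criteria for ergodicity and strong ergodicity,
\cite[Theorems 1.7 and 1.8]{Li}. Our aim is to give a simpler proof of them. We
also reprove its other six main theorems, so no result of \cite{Li} is assumed.

Let $\N=\{0,1,\dots\}$. Fix $\gamma\ge0$, rates $r_i=r(i)\ge0$ with $r_0=0$, and
probability distributions $(a_k)$ and $(b_k)$ on $\N$ with $a_0=b_1=0$. The
density matrices $R$ and $Q=(q_{ij})$ of the processes without and with
immigration act on functions by
\begin{align}
Rf(i)&=r_i\sum_{k\ge0}b_k[f(i+k-1)-f(i)],\qquad Rf(0)=0,\notag\\
Qf(i)&=Rf(i)+\gamma\sum_{k\ge1}a_k[f(i+k)-f(i)].\label{Q}
\end{align}
Put
\[
m=\sum_k ka_k,\quad M=\sum_k kb_k,\quad
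A(s)=\gamma\sum_k a_k(1-s^k),\quad B(s)=\sum_k b_ks^k-s,
\]
and let $q$ be the least zero of the convex function $B$ in $[0,1]$. If $M\le1$,
then $B>0$ on $[0,1)$. If $M>1$, then $q<1$ and $B<0$ on $(q,1)$. By \emph{power
rates} we mean $r_i=\alpha i^\theta$ with $\alpha,\theta>0$. For these, the
substitution $s=e^{-x}$ gives
\begin{equation}\label{nu}
\frac1{r_i}=\int_0^1s^{i-1}\,\nu(ds)\quad(i\ge1),\qquad\text{where}\quad
\nu(ds)=\frac{1}{\alpha\Gamma(\theta)}\Big(\ln\frac1s\Big)^{\theta-1}ds.
\end{equation}

On a filtered probability space, let $N_p(ds,du,dz)$ and $N_q(ds,dz)$ be
independent Poisson random measures with intensities $ds\,du\,b(dz)$ and
$\gamma\,ds\,a(dz)$. For an $\N$-valued $\mathcal F_0$-measurable $X_0$, consider
\begin{equation}\label{sde}
X_t=X_0+\int_0^t\!\int_0^{r(X_{s-})}\!\!\int_\N(z-1)\,N_p(ds,du,dz)
+\int_0^t\!\int_\N z\,N_q(ds,dz),\qquad t<\zeta.
\end{equation}
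Here $\zeta=\lim_k\tau_k$ with $\tau_k=\inf\{t:X_t\ge k\}$, and $X_t=\infty$ for
$t\ge\zeta$. The equation without immigration is the case $\gamma=0$, in which
$Q=R$.

The first two statements are \cite[Theorems 1.1--1.4]{Li} and
\cite[Theorem 1.5]{Li}.

\begin{theorem}\label{tcon}
{\rm(1)} Equation \eqref{sde} has a pathwise unique solution $X$.

{\rm(2)} $X$ is the minimal process of $Q$, and its transition function satisfies
the forward equation.

{\rm(3)} $Q$ is regular if and only if $R$ is. That is, $X$ is non-explosive from
every initial state if and only if the solution without immigration is.
\end{theorem}

\begin{theorem}\label{treg}
{\rm(1)} $Q$ is regular whenever $M\le1$.

{\rm(2)} If $\sum_{i\ge1}r_i^{-1}<\infty$, the condition $M\le1$ is also
necessary.

{\rm(3)} For power rates and $1<M\le\infty$, $Q$ is regular if and only if
$\int_\varepsilon^1B(s)^{-1}\nu(ds)=-\infty$ for some (equivalently, every)
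$\varepsilon\in(q,1)$.
\end{theorem}

In the remaining theorems $\gamma r_ib_0>0$ for all $i\ge1$, which makes $X$
irreducible. As usual, $X$ is \emph{ergodic} if it is positive recurrent. It is
\emph{exponentially ergodic} if its transition probabilities converge to the
stationary law at an exponential rate, and \emph{strongly ergodic} if they
converge uniformly in the initial state. The next three statements contain
Theorems 1.6, 1.7 and 1.8 of \cite{Li}, respectively.

\begin{theorem}\label{trec}
When $M\le1$, define for $\alpha>0$
\[
w(s)=\exp\Big[-\int_0^s\frac{A(x)}{\alpha B(x)}\,dx\Big],\qquad
J=\int_0^1\frac{w(s)}{\alpha B(s)}\,ds.
\]

{\rm(1)} If $m<\infty$, $M<1$ and $r_i\to\infty$, then $X$ is recurrent.

{\rm(2)} If $M\le1$, $r_i\ge\alpha i$ for large $i$ and $J=\infty$, then $X$ is
recurrent.

{\rm(3)} If $M>1$, then $X$ is transient.

{\rm(4)} If $M\le1$, $r_i\le\alpha i$ for large $i$ and $J<\infty$, then $X$ is
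transient.
\end{theorem}

\begin{theorem}\label{terg}
{\rm(1)} If $m<\infty$, $M\le1$, $(r_i)$ is nondecreasing and
$\sum_{i\ge1}r_i^{-1}<\infty$, then $X$ is ergodic.

{\rm(2)} Assume power rates and $M\le1$ (the latter holds if $X$ is recurrent).
Then $X$ is ergodic if and only if
\begin{equation}\label{I1}
\int_0^1\frac{A(s)}{\alpha B(s)}\Big(\ln\frac1s\Big)^{\theta-1}ds<\infty.
\end{equation}

{\rm(3)} If $m<\infty$, $M<1$ and $\liminf_i r_i/i>0$, then $X$ is exponentially
ergodic.
\end{theorem}

\begin{theorem}\label{tstr}
{\rm(1)} If $M<1$ and $\sum_{i\ge1}r_i^{-1}<\infty$, then $X$ is strongly
ergodic.

{\rm(2)} For power rates, $X$ is strongly ergodic if and only if
\begin{equation}\label{I2}
\int_0^1\frac{1}{\alpha B(s)}\Big(\ln\frac1s\Big)^{\theta-1}ds
\quad\text{converges.}
\end{equation}

{\rm(3)} If $\sum_{i\ge1}r_i^{-1}=\infty$, then $X$ is not strongly ergodic.
\end{theorem}

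Several hypotheses of \cite{Li} are absent here: monotonicity of $(r_i)$ in
Theorems \ref{trec} and \ref{tstr}(1), the condition $\theta\ge1$ in Theorem
\ref{terg}(2), and the condition $m<\infty$ in Theorem \ref{tstr}(1). The
criteria for ergodicity and strong ergodicity all come from the following
statement.

\begin{theorem}\label{tmain}
Suppose $M\le1$. Let $V(i)\in[0,\infty]$ be the mean extinction time of the
process without immigration started from $i$, and let $V(\infty)=\sup_iV(i)$.

{\rm(1)} If $(r_i)$ is nondecreasing and unbounded, then $X$ is ergodic if and
only if $\sum_ka_kV(k)<\infty$.

{\rm(2)} For arbitrary rates, $X$ is strongly ergodic if and only if
$V(\infty)<\infty$.
\end{theorem}

The model in which immigrants arrive only at state $0$, called resurrection, was
introduced by R.-R.~Chen \cite{RRChen}. Its ergodicity was studied further by
A.~Chen \cite{Chen02b} and Pakes \cite{Pakes}. For that model the role of $V$ is
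evident, since excursions from $0$ follow $R$. Theorem \ref{tmain} says that
allowing immigration at every state does not change the answer. Mean extinction
times for $R$ were studied in \cite{Chen02a,Pakes}, and we claim no novelty for
the formulas of Section~4. For $\gamma=0$, Theorem \ref{treg} is due to
\cite{RRChen,CLR}. The integral $J$ comes from the linear case, treated by J.~Li
and A.~Chen \cite{LC}. Zhang \cite{Zhang} gave ergodicity criteria for general
downward skip-free chains, in terms of recursively defined quantities which for
our model would still have to be estimated.

In \cite{Li} the hitting time of $0$ is estimated for the process \emph{with}
immigration. This goes through the resolvent of the absorbed chain, a finiteness
lemma for its Green function, an integral equation and Gronwall's inequality. A
second integral equation, for the stationary law, gives the necessity of
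\eqref{I1}. General rates are treated separately, by means of an auxiliary
birth-death process. We replace all of these steps by two observations.
Immigration can only delay the hitting of $0$, which gives necessity. The
increments of $V$ vanish at infinity, so that $QV(i)\to-1$, which gives
sufficiency. The argument is in Sections 4 and 5. From Sections 2 and 3 it needs
only Dynkin's formula, regularity for $M\le1$ and transience for $M>1$.

Using the emptying time of the system without input as a test function is an idea
from storage theory; see Brockwell, Resnick and Tweedie \cite{BRT}. The test
function for Theorem \ref{trec}(2) and (4) is of the type used for linear
branching by Duhalde, Foucart and Ma \cite{DFM} and Vidmar \cite{Vidmar}. Applying
$Q$ to it directly avoids both the coupling and the appeal to \cite{LC} made in
\cite{Li}. The jump-by-jump construction in Section~2, and the test functions for
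Theorems \ref{trec}(1), \ref{trec}(3) and \ref{terg}(3), are as in \cite{Li}. We
quote only textbook facts about general Markov chains, and state them where they
are used.

\section{Stochastic integral equations}

The minimal process of $Q$ leaves $i$ for $j\ne i$ at rate $q_{ij}$ and is sent to
$\infty$ when its jump times accumulate. Its transition function solves the
forward equation; see \cite[Sections 2.6--2.8]{Norris}. We use Dynkin's formula
in the following form. If $f:\N\to[0,\infty)$ satisfies $Qf\le c$ on a finite set
with exit time $\sigma$, where $c\in\mathbb R$, then
\begin{equation}\label{dyn}
E_if(X_{t\wedge\sigma})\le f(i)+c\,E_i(t\wedge\sigma).
\end{equation}
Let $T_N=\inf\{t\ge0:X_t\le N\}$. Taking the set $\{N+1,\dots,k-1\}$ and letting
$k,t\to\infty$, we obtain
\begin{equation}\label{hit}
Qf\le-1\text{ on }\{N+1,N+2,\dots\}\quad\Longrightarrow\quad
E_i(T_N\wedge\zeta)\le f(i).
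\end{equation}
All of this applies to $R$ as well.

Several of our test functions have the same form. Let $\mu$ be a nonzero measure
on $(0,1)$ with $\int(1-s)\,\mu(ds)<\infty$, and set
$f_\mu(i)=\int(1-s^i)\,\mu(ds)$. Then $f_\mu$ is finite and increases strictly to
the total mass of $\mu$. Inserting $1-s^i$ in \eqref{Q} and using Tonelli's
theorem, we get
\begin{equation}\label{mix}
Qf_\mu(i)=\int\big[A(s)s^i-r_iB(s)s^{i-1}\big]\,\mu(ds),\qquad i\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tcon}]
Call an atom \emph{active at $i$} if it belongs to $N_q$, or belongs to $N_p$ and
has $u\le r_i$. Such atoms arrive at the finite rate $r_i+\gamma$. Equation
\eqref{sde} says exactly that a path in state $i$ stays there until the next atom
active at $i$, and then makes the jump prescribed by that atom. By induction,
this rule gives existence and uniqueness up to the limit $\eta$ of the jump times.
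The path is bounded on compact subintervals of $[0,\eta)$. If $\eta<\infty$, it is
unbounded on $[0,\eta)$, because in bounded time only finitely many atoms are
active at states of a given finite set. Hence $\eta=\zeta$, which proves (1).

By the strong Markov property of the Poisson measures, after each entrance to $i$
the atoms leading to the states $j\ne i$ form independent Poisson streams of rates
$q_{ij}$, independent of the past. This proves (2).

Between successive atoms of $N_q$, whose times do not accumulate, $X$ evolves as
the minimal process of $R$. So $X$ cannot explode if $R$ is regular. Conversely,
suppose the solution without immigration explodes by time $t$ with probability
$p>0$. This event is independent of $N_q$, so $X$, started from the same state,
explodes with probability at least $pe^{-\gamma t}$.
\end{proof}

From now on, $(S_n)$ is the random walk with $S_0=0$ whose steps equal $k-1$ with
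probability $b_k$. The jump chain of $R$ from $i$ is $i+S_n$, stopped at the first
state where $r$ vanishes.

\begin{proof}[Proof of Theorem \ref{treg}]
By Theorem \ref{tcon}(3) we may take $\gamma=0$.

(1) The jump chain is a nonnegative supermartingale, so it converges. The steps of
$(S_n)$ are nonzero integers, so the chain stops after finitely many of them.

In (2) and (3), all $r_i$ with $i\ge1$ are positive and we may assume $M>1$. Then
$S_n\to\infty$ a.s., so for each $N$ we have $P_i(T_N=\infty)>0$ for large $i$. To
prove explosion it therefore suffices to find $N$ with
$E_i(T_N\wedge\zeta)<\infty$ for all $i$.

(2) The walk is transient. Its mean number of visits to any site is at most its
mean number $g<\infty$ of visits to $0$. Thus
$E_i(T_0\wedge\zeta)\le g\sum_{j\ge1}r_j^{-1}<\infty$.

(3) Fix $\varepsilon\in(q,1)$. By convexity, $-B(s)\ge c(1-s)$ on
$(\varepsilon,1)$ for some $c>0$. So we may take $f=f_\mu$ with
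$\mu(ds)=1_{(\varepsilon,1)}(s)\,\nu(ds)/|B(s)|$. By \eqref{mix} and \eqref{nu},
\[
Rf(i)=r_i\int_\varepsilon^1s^{i-1}\,\nu(ds)\in[\,1-i^\theta\varepsilon^{i-1},\,1\,],
\qquad i\ge1.
\]
If $\mu$ has infinite mass, then $f(k)\to\infty$, while \eqref{dyn} gives
$f(k)P_i(\tau_k\le t)\le f(i)+t$. Hence there is no explosion. If $\mu$ has finite
mass $K$, then \eqref{hit} applies to $2(K-f)$ for large $N$, and the process
explodes with positive probability.
\end{proof}

\section{Recurrence}

We use the following tests for an irreducible chain, which are
\cite[Theorem 8.0.2]{MT} applied to the jump chain. Let $f:\N\to[0,\infty)$ be
strictly increasing. If $f$ is unbounded and $Qf(i)\le0$ for large $i$, the chain
is recurrent. If $f$ is bounded and $Qf(i)\ge0$ for large $i$, it is transient.

\begin{proof}[Proof of Theorem \ref{trec}]
For (1), take $f(i)=i$ and note that
\begin{equation}\label{lin}
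Qf(i)=\gamma m-(1-M)r_i.
\end{equation}
For (3), take $f(i)=1-s^i$ with $s\in(q,1)$. Then $Qf(i)\ge0$ for $i\ge1$ by
\eqref{mix}.

For (2) and (4), take $\mu(ds)=w(s)\,ds/(\alpha B(s))$, which has mass $J$. We
have $A(s)\mu(ds)=-w'(s)\,ds$ and $A(s)\ge\gamma(1-s)$, so
$\int(1-s)\,\mu(ds)\le1/\gamma$. An integration by parts in \eqref{mix} gives
\[
Qf_\mu(i)=\Big(i-\frac{r_i}{\alpha}\Big)\int_0^1s^{i-1}w(s)\,ds-w(1-),\qquad i\ge1.
\]
In case (2), $f_\mu$ is unbounded and $Qf_\mu(i)\le0$ for large $i$. In case (4),
$J<\infty$ and $B(s)\le1-s$ force $w(1-)=0$. So $f_\mu$ is bounded and
$Qf_\mu(i)\ge0$ for large $i$.
\end{proof}

\section{Mean extinction time}

This section concerns the process without immigration, with $M\le1$ and $r_i>0$
for $i\ge1$. By the proof of Theorem \ref{treg}(1), the time
$\tau=\inf\{n:S_n=-1\}$ is a.s.\ finite. Let
\[
u_k=\sum_{n\ge0}P(S_n=k,\ n<\tau),\qquad k\ge0.
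\]

\begin{lemma}\label{lV}
We have
\begin{equation}\label{V}
V(i)=v_1+\dots+v_i,\qquad\text{where}\quad v_j=\sum_{k\ge0}\frac{u_k}{r_{j+k}}.
\end{equation}
Moreover $u_k\le u_0=1/b_0$, and $\sum_ku_k=1/(1-M)$ if $M<1$. For power rates,
\begin{equation}\label{Vpow}
V(i)=\int_0^1\frac{1-s^i}{B(s)}\,\nu(ds).
\end{equation}
\end{lemma}

\begin{proof}
To reach $0$ from $i$, the process must hit $i-1,\dots,0$ in turn. On its way from
$j$ to $j-1$ it visits $j+k$ on average $u_k$ times, and each visit has mean
length $1/r_{j+k}$. This is \eqref{V}.

Let $Z_n=1+S_{n\wedge\tau}$ and $0<s<1$. Conditioning on the first $n$ steps gives
$Es^{Z_{n+1}}-Es^{Z_n}=B(s)\,E[s^{S_n};\,n<\tau]$. Since $Z_0=1$ and $Z_n\to0$,
summation over $n$ yields
\begin{equation}\label{U}
\sum_{k\ge0}u_ks^k=\frac{1-s}{B(s)}.
\end{equation}
With $\bar b_j=\sum_{l>j}b_l$ we have
\[
\frac{B(s)}{1-s}=b_0-\sum_{j\ge1}\bar b_js^j,\qquad
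\sum_{j\ge1}\bar b_j=b_0-(1-M)\le b_0.
\]
Letting $s\uparrow1$ in \eqref{U} gives the value of $\sum_ku_k$. Comparing
coefficients gives $b_0u_0=1$ and $b_0u_k=\sum_{j=1}^k\bar b_ju_{k-j}$ for
$k\ge1$, so $u_k\le u_0$ by induction. Finally, for power rates, \eqref{nu} and
\eqref{U} give $v_j=\int_0^1(s^{j-1}-s^j)B(s)^{-1}\nu(ds)$. Summing over $j$ we
obtain \eqref{Vpow}.
\end{proof}

\section{Ergodicity and strong ergodicity}

We recall the Foster--Tweedie criteria for an irreducible regular $Q$; see
\cite{Tweedie} or \cite[Theorems 4.44 and 4.45]{MFChen}.
\begin{itemize}
\item[(a)] If the chain is ergodic, the mean return time to $0$ and all the means
$E_iT_0$ are finite. If it is strongly ergodic, then $\sup_iE_iT_0<\infty$.
\item[(b)] Let $f:\N\to[0,\infty)$ have $Qf$ finite everywhere and
$\limsup_iQf(i)<0$. Then the chain is ergodic. It is strongly ergodic if in
addition $f$ is bounded. It is exponentially ergodic if in addition
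$Qf(i)\le-cf(i)-1$ for some $c>0$ and all large $i$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tmain}]
Both $Q$ and $R$ are regular, by Theorem \ref{treg}(1).

\emph{Necessity.} Suppose $X$ is ergodic, and let $h(i)=E_iT_0$ be its mean
hitting time of $0$. Conditioning on the first jump shows that $Qh(i)=-1$ for
$i\ge1$, and that the mean return time to $0$ is $1/\gamma+\sum_ka_kh(k)$. Since
$X$ moves down only by unit steps, $h$ is nondecreasing. Hence, by \eqref{Q},
\[
Rh(i)\le Qh(i)=-1,\qquad i\ge1.
\]
Now \eqref{hit}, applied to $R$, gives $V\le h$. By (a) we conclude that
$\sum_ka_kV(k)<\infty$, and that $V(\infty)<\infty$ if $X$ is strongly ergodic.

\emph{Sufficiency.} In case (1), $v_1\le\sum_ka_kV(k)<\infty$. Since
$r_j\uparrow\infty$, \eqref{V} and dominated convergence give $v_j\downarrow0$.
In particular, $V$ is finite and $V(i+k)-V(i)\le V(k)$. In case (2),
$\sum_jv_j<\infty$, so again $v_j\to0$, and $V(i+k)-V(i)\le V(\infty)$.

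In both cases, conditioning on the first jump of the process without immigration
gives $RV(i)=-1$ for $i\ge1$. Therefore
\[
QV(i)=-1_{\{i\ge1\}}+\gamma\sum_{k\ge1}a_k\,[V(i+k)-V(i)].
\]
Each bracket equals $v_{i+1}+\dots+v_{i+k}$ and so tends to $0$ as $i\to\infty$.
By the bounds above and dominated convergence, $QV$ is finite and $QV(i)\to-1$.
Apply (b) with $f=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{terg}]
(1) The rates are nondecreasing and unbounded. Lemma \ref{lV} gives
$v_j\le b_0^{-1}\sum_{i\ge1}r_i^{-1}$ for every $j$, so
$\sum_ka_kV(k)\le mb_0^{-1}\sum_{i\ge1}r_i^{-1}<\infty$. Apply Theorem
\ref{tmain}(1).

(2) By \eqref{Vpow},
\[
\gamma\sum_ka_kV(k)=\int_0^1\frac{A(s)}{B(s)}\,\nu(ds).
\]
So \eqref{I1} is the condition of Theorem \ref{tmain}(1).

(3) By \eqref{lin}, the function $f(i)=i$ satisfies $Qf(i)\le-ci-1$ for some $c>0$
and all large $i$. Apply (b).
\end{proof}

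\begin{proof}[Proof of Theorem \ref{tstr}]
If $M>1$, then $X$ is transient and so not strongly ergodic. Condition \eqref{I2}
fails as well, since $B$ is smooth on $(0,1)$ and vanishes at $q\in(0,1)$. So we
may assume $M\le1$ and use Theorem \ref{tmain}(2). By \eqref{V},
\[
u_0\sum_{i\ge1}\frac1{r_i}\ \le\ V(\infty)\ \le\
\Big(\sum_{k\ge0}u_k\Big)\sum_{i\ge1}\frac1{r_i}.
\]
Since $u_0>0$, and $\sum_ku_k<\infty$ when $M<1$, this gives (3) and (1). For
power rates, \eqref{Vpow} and monotone convergence give
$V(\infty)=\int_0^1B(s)^{-1}\nu(ds)$, which proves (2).
\end{proof}

\end{document}
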